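\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim:}}{\hfill$\star$}
\newcommand{\cF}{{\cal F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\title{{\bf Treasure Hunt in the Plane at Linear Cost\\ with Wide Angular Hints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent in the plane must come within distance 1 of a treasure hidden at distance at most $D$ from its starting point. Wherever it stops, it is shown an angle of size at most $\beta$ that has its vertex there and contains the treasure. Neither $D$ nor $\beta$ is known to the agent. Bouchard, Dieudonn\'e, Pelc and Petit proved that a trajectory of length $O(D)$ suffices for $\beta\le\pi$. For $\pi<\beta<2\pi$ they obtained $O(D^{2-\epsilon})$ and asked whether linear cost is possible. We give a deterministic algorithm of cost $O(D)$ for every fixed $\beta<2\pi$, which is optimal. We also study the dependence on $\alpha=2\pi-\beta$. Our algorithm has cost $O(D/\alpha^{22})$, and a simpler one has cost $O(\alpha^{-2}D\log D)$. The exponent 2 cannot be lowered: as $\alpha\to0$, every algorithm has cost at least $\alpha^{-2+o(1)}D$ for all sufficiently large $D$.
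\end{abstract}

\section{Introduction}

{\bf Motivation.}
Someone who cannot point towards a place may still be able to indicate a narrow range of directions in which it does not lie. Such advice looks much weaker than being shown a half-plane: it removes only a thin sector, and what remains is not convex. We show that it is nevertheless enough to reach the place with a detour of only a constant factor.

{\bf The model and problem formulation.}
We use the model of Bouchard, Dieudonn\'e, Pelc and Petit \cite{BDPP}. The agent is a point that starts at the origin $O$ and moves along straight segments of its choice. The treasure is a fixed point at distance at most $D>1$ from $O$. It is {\em seen}, and the hunt ends, when the agent is at distance at most 1 from it. At the start and at the end of every move, an adversary gives a {\em hint}: a closed angle that contains the treasure and has its vertex at the agent's position. All hints have size at most $\beta<2\pi$. The agent knows neither $D$ nor $\beta$. The {\em cost} of an algorithm is the length of the trajectory in the worst case. Throughout, $\alpha=2\pi-\beta$.

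Three results are proved in \cite{BDPP}. The optimal cost is $\Theta(D)$ if $\beta\le\pi$. It is $O(D^{2-\epsilon})$ for every fixed $\beta<2\pi$, where $\epsilon>0$ tends to 0 with $\alpha$. It is $\Theta(D^2)$ if hints may be arbitrarily close to $2\pi$. That paper ends by asking whether the cost is linear for $\pi<\beta<2\pi$, and whether its order of magnitude depends on $\beta$.

{\bf Our results.}
We answer both questions. Theorem \ref{th:main} gives a deterministic algorithm of cost $O(D/\alpha^{22})$. Since the agent may have to travel $D-1$, the optimal cost is $\Theta(D)$ for every fixed $\beta<2\pi$.

We then ask how the cost grows as $\beta$ approaches $2\pi$. Theorem \ref{th:quad} gives an algorithm of cost $O(\alpha^{-2}D\log (2D))$. Theorem \ref{th:lower} gives a lower bound $\alpha^{-2+o(1)}D$ as soon as $D$ exceeds a quasi-polynomial function of $1/\alpha$. Thus the natural guess $\Theta(D/\alpha)$ is false, and the optimal cost is determined for all such $D$ up to a factor $\alpha^{-o(1)}\log D$. We do not determine the exact power of $1/\alpha$ in the constant of the linear bound: it lies between 2 and 22.

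{\bf Related work.}
Search without hints goes back to the linear search problem \cite{BN} and to its planar versions \cite{BCR}. Other kinds of help have been studied, including advice given once at the start \cite{An,PY} and pebbles placed in the plane \cite{BGM}. Cabello and Giannopoulos \cite{CG} obtain a constant competitive ratio when the agent receives approximate distances to the target. For angular hints larger than $\pi$, we know of no improvement on \cite{BDPP}. From that paper we keep two ideas: doubling the search region, and asking for hints at the centers of ever finer tiles.

Our upper bounds use two ideas from geometric measure theory. A set that avoids a cone of fixed direction at each of its points lies on a Lipschitz graph \cite[Chapter 15]{Ma}. A Lipschitz graph is nearly straight at most locations and scales, as expressed by the traveling salesman theorem of Jones \cite{Jo} and by the corona decomposition of David and Semmes \cite{DS}. Lemma \ref{lem:pack} adapts the standard stopping-time proof of the latter.

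Our lower bound is inspired by work on the minimal distance problem of Cohen, Pohoata and Zakharov \cite{CPZ}, which asks for many points, each on a line that stays away from all the other points. Logunov and Zakharov \cite{LZ} built such configurations by iterating affine copies. Hunter, Pohoata, Verstraete and Zhang \cite{HPVZ} gave arithmetic constructions and related them to Nikodym sets, and Pohoata \cite{Po} found the sharp exponent. We too combine affine copies with arithmetic, using convexity of digit vectors in the spirit of Behrend \cite{Be}. We need a different construction, because we require an empty angle at {\em every} point of the plane and measure the length of a tour. None of the results cited here is used as a black box.

\section{Preliminaries}

We write $B(p,r)$ for the closed disc with center $p$ and radius $r$. Logarithms are in base 2, and the constants hidden in $O(\cdot)$ are absolute from now on. The complement of a hint is its {\em forbidden angle}. It is open and has size at least $\alpha$.

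Our procedures have a parameter $k\ge16$, which is a power of two. A hint is {\em $k$-fine} if its forbidden angle has size at least $10/k$. For a point $p$ and a unit vector $v$, define the {\em cone}
\[ C(p,v)=\bigcup_{\tau>0}B(p+\tau v,\ \tau/k). \]
It is an angle of size $2\arcsin(1/k)\le\pi/k$, without its vertex. Given a unit vector $e$, called the {\em axis}, the {\em colors} are the $k$ unit vectors that make oriented angles $(2j-1)\pi/k$ with $e$, for $1\le j\le k$. Since $10/k>3\pi/k$, the forbidden angle of a $k$-fine hint at $p$ contains $C(p,v)$ for some color $v$. To {\em color} $p$, the agent takes the first such $v$ and {\em records} the cone $C(p,v)$. A point is {\em free} if it belongs to no recorded cone. The treasure is always free.

Let $\pi_v(w)$ be the coordinate of the point $w$ in the direction perpendicular to $v$.

\begin{proposition}\label{pro:lip}
Suppose that $C(p,v)$ and $C(p',v)$ are recorded, and that $w\in B(p,r)$ and $w'\in B(p',r)$ are free. Then $|w-w'|\le(k+1)|\pi_v(w)-\pi_v(w')|+kr$.
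\end{proposition}

\begin{proof}
By symmetry we may write $w'=w+\tau v+u$ with $\tau\ge0$ and $u\perp v$. Then $w'$ is within distance $|u|+r$ of $p+\tau v$. As $w'\notin C(p,v)$, we get $\tau\le k(|u|+r)$. Finally, $|w-w'|\le\tau+|u|$.
\end{proof}

Algorithm \ref{alg:hunt} takes care of the unknown values $D$ and $\beta$. It calls a procedure $P(k,R)$ designed for $k$-fine hints and for the disc $B(O,R)$.

\begin{algorithm}[ht]
\caption{{\tt Hunt}$(P)$}\label{alg:hunt}
\begin{footnotesize}
\begin{algorithmic}[1]
\State $k:=16$; $R:=2$
\Loop
\State Execute $P(k,R)$, interrupting it at the first hint that is not $k$-fine
\State {\bf if} it was interrupted {\bf then} $k:=2k$ {\bf else} $R:=2R$
\State Go to $O$ and forget all recorded cones
\EndLoop
\end{algorithmic}
\end{footnotesize}
\end{algorithm}

\begin{proposition}\label{pro:hunt}
Let $a\ge1$ and $b\in\{0,1\}$ be constants. Suppose that, with $k$-fine hints, $P(k,R)$ sees the treasure whenever it lies in $B(O,R)$, and has cost $O(k^aR\log^bR)$ whatever colors it obtains. Then {\tt Hunt}$(P)$ finds the treasure at cost $O(\alpha^{-a}D\log^b(2D))$.
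\end{proposition}

\begin{proof}
The value $k$ is doubled only if $\alpha<10/k$, and $R$ is doubled only if $R<D$. Hence $k=O(1/\alpha)$ and $R<2D$ at all times, so the treasure is found. An interrupted execution is an initial part of an execution with $k$-fine hints, and going back to $O$ at most doubles its cost. The quantity $k^aR\log^bR$ at least doubles from one iteration to the next, so its sum is at most twice its last value.
\end{proof}

\section{Angles bounded by $\beta<2\pi$}

In this section we describe a procedure {\tt Search} that explores a disc of radius $R$ at cost $O(k^{22}R)$, when all hints are $k$-fine.

\subsection{High level idea of the algorithm}

Think of $k$ as a constant. Cover the search region by small discs, color their centers, and discard the discs with no free point. By Proposition \ref{pro:lip}, the surviving discs of each color lie along a Lipschitz graph. So their radii add up to $O(R)$, and they can be toured at cost $O(R)$. Halving the radii again and again leads to cost $O(R\log R)$.

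To remove the logarithm, we show that a {\em constant} number of rounds, each of cost $O(R)$, can bring the sum of the radii down to $R/2$. The remaining discs are then searched recursively, and the costs form a geometric series.

In each round the agent chooses an axis, which we picture as horizontal. It crosses every current disc along a zigzag with unit steps, going down after a cone that points up, and up after a cone that points down. Consider a free point $z$ above the zigzag that has not been seen. The zigzag must have turned down somewhere lower than $z$, and the cone recorded there cuts a {\em hole} in the horizontal line through $z$. The size of the hole is proportional to its distance from $z$. The agent covers $z$ by a new disc much smaller than this hole. The new discs can have very different sizes, and this is how one round skips many scales.

The axis turns slightly from one round to the next. After many rounds, every surviving center has holes next to it in all directions, at many different scales. But the surviving centers of one color lie on a Lipschitz graph, which is nearly straight at most scales. When the axis is aligned with the graph, the hole falls on the graph and creates a gap between the centers. There is only a bounded amount of room for bends and gaps, so the surviving discs must have small total radius.

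\subsection{Algorithm and analysis}

Set
\[ M=128k^2,\qquad \nu=2^{41}k^{12},\qquad N=\nu M,\qquad e_t=\big(\cos(t\pi/M),\sin(t\pi/M)\big). \]
Procedure {\tt Search} (Algorithm \ref{alg:search}) performs $N$ rounds. Round $t$ uses the axis $e_t$ and produces a family $\cF_t$ of colored discs, all of radius larger than 1. The {\em standard order} on $\cF_t$ lists the discs color by color, and lists those of color $v$ by increasing value of $\pi_v$ at their centers.

\begin{algorithm}[ht]
\caption{Procedure {\tt Search}$(o,R)$, started at $o$, with $R>1$}\label{alg:search}
\begin{footnotesize}
\begin{algorithmic}[1]
\State $\cF_0:=\{B(o,R)\}$
\For{$t=1$ {\bf to} $N$}
\ForAll{discs $B$ of $\cF_{t-1}$, in standard order}
\State Go to the center of $B$ and execute {\tt Zigzag}$(B,e_t)$
\EndFor
\State $\cF_t:=$ {\tt Prune}(all candidates returned in this round)
\EndFor
\ForAll{discs $B(w,\rho)$ of $\cF_N$, in standard order}
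\State Go to $w$ and execute {\tt Search}$(w,\rho)$
\EndFor
\State Go to $o$
\end{algorithmic}
\end{footnotesize}
\end{algorithm}

Function {\tt Zigzag}$(B,e)$ (Algorithm \ref{alg:zig}) uses coordinates with origin at the center of $B$ and first axis $e$. A color $v=(v_1,v_2)$ is {\em upward} if $v_2>0$, and {\em downward} otherwise. In both cases $|v_2|\ge\sin(\pi/k)\ge3/k$. The agent first walks along a polygonal line $p_0,\dots,p_{2n}$, called the {\em zigzag}. It then walks back and visits small grids on the way. We need three definitions.

\begin{itemize}
\item The {\em isolation} $\gamma_i$ of $p_i$ is $n$ if $p_i$ is the first or the last vertex of its color. Otherwise it is $\max(i-i^-,i^+-i)$, where $p_{i^-}$ and $p_{i^+}$ are the previous and the next vertex of that color.
\item A {\em scale} is a power of two $s\ge1$, and $r(s)=s/(512k^3)$. The grid $G(p,s)$ consists of the points of $p+r(s)\Z^2$ in the rectangle $p+[-s,s]\times[-s/k,s/k]$.
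\item If $c$ is a point of a visited grid of scale $s$, then $(c,s)$ is a {\em candidate} if $B(c,r(s))$ meets $B$ and, for some $\tau\in[-s,s]$, the disc $B(c+\tau e,\ s/(8k^2))$ lies in a recorded cone.
\end{itemize}

\begin{algorithm}[ht]
\caption{Function {\tt Zigzag}$(B,e)$, where $B$ has radius $\rho>1$}\label{alg:zig}
\begin{footnotesize}
\begin{algorithmic}[1]
\State $n:=\lceil2k\rho\rceil$; $p_0:=(-n,0)$
\For{$i=0$ {\bf to} $2n$}
\State Go to $p_i$ and color it
\State {\bf if} the color is upward {\bf then} $p_{i+1}:=p_i+(1,-1/k)$ {\bf else} $p_{i+1}:=p_i+(1,1/k)$
\EndFor
\For{$i=2n$ {\bf downto} $0$}
\State Go to $p_i$
\ForAll{scales $s$ with $s<16k\rho$ and $s\le32k^2\gamma_i$}
\State Visit and color the points of $G(p_i,s)$ row by row, and go back to $p_i$
\EndFor
\EndFor
\State Go to the center of $B$ and \Return all candidates
\end{algorithmic}
\end{footnotesize}
\end{algorithm}

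Function {\tt Prune} (Algorithm \ref{alg:prune}) involves no move. It is a greedy selection, as in the Vitali covering lemma. A disc produced from a candidate $(c,s)$ has the color of $c$, has {\em scale} $s$, and has radius $4kr(s)=s/(128k^2)$. Its {\em parent} is the disc $B$ for which {\tt Zigzag} returned $(c,s)$.

\begin{algorithm}[ht]
\caption{Function {\tt Prune}}\label{alg:prune}
\begin{footnotesize}
\begin{algorithmic}[1]
\State Discard every candidate $(c,s)$ such that $r(s)\le1$ or $B(c,r(s))$ has no free point
\ForAll{remaining candidates $(c,s)$, by non-increasing $s$}
\State Choose a free point $w$ in $B(c,r(s))$
\State Select $(w,s)$, unless an already selected pair $(w',s')$ satisfies $|w-w'|\le2kr(s')$
\EndFor
\State \Return the discs $B(w,4kr(s))$ for all selected pairs $(w,s)$
\end{algorithmic}
\end{footnotesize}
\end{algorithm}

\begin{lemma}\label{lem:zig}
Let $B$ be a disc of radius $\rho>1$. An execution of {\tt Zigzag}$(B,e)$ has the following properties.
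\begin{enumerate}
\item Its cost is $O(k^6\rho)$.
\item Every free point of $B$ at distance more than 1 from the zigzag lies in $B(c,r(s))$ for some candidate $(c,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The grid $G(p_i,s)$ has $O(k^2)$ rows of length $2s$. So the grids attached to $p_i$ cost $O(k^4\gamma_i)$ in total. The isolations of the vertices of one color add up to at most $6n$, hence $\sum_i\gamma_i\le6kn=O(k^2\rho)$. All other moves cost $O(n)$. This proves the first property.

The zigzag is the graph of a $(1/k)$-Lipschitz function $g$ on $[-n,n]$. Let $z=(x,y)$ be a point as in the second property. By symmetry we may assume that $y>g(x)+1$. Some vertex of abscissa at most $x$ has an upward color, since otherwise $g(x)=(x+n)/k\ge\rho\ge y$. Let $p=(a,b)$ be the last such vertex, let $v$ be its color, and put $h=y-b$.

After $p$, the zigzag descends for one step and then climbs until abscissa $x$. Hence $g(x)\ge b+(x-a-2)/k$, which gives $h>1/2+(x-a)/k$. Also $b\ge-(\rho+n)/k\ge-3\rho$. Therefore
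\begin{equation}\label{eq:h}
1/2<h\le4\rho\qquad\mbox{and}\qquad0\le x-a\le kh.
\end{equation}

\begin{claim}
Some vertex $p_i$ with abscissa in $[a-kh,a+kh]$ has $\gamma_i>h/(8k)$.
\end{claim}

\begin{proofclaim}
Put $\lambda=h/(8k)$ and suppose the contrary. Since $\lambda<n$, no vertex with abscissa in this interval is the first or the last of its color. Follow the vertices of color $v$ from $p$ in both directions. We see that the interval is contained in $[-n,n]$, and that each of its points is within $\lambda$ of the abscissa of a vertex of color $v$.

By the choice of $p$, the next vertex of color $v$ has abscissa larger than $x$. So $x-a<\lambda$, and $h/2\le y-g(x)\le3h/2$. For $0\le\tau\le3kh/4$ we have $x-\tau v_1\in[a-kh,a+kh]$, and we may define
\[ \varphi(\tau)=y-\tau v_2-g(x-\tau v_1). \]
As $3/k\le v_2\le1$, we have $h/2-2\tau\le\varphi(\tau)\le3h/2-2\tau/k$. Hence $\varphi(\tau)=0$ for some $\tau\in[h/4,3kh/4]$. The point $z-\tau v$ is then on the zigzag, within distance $2\lambda\le\tau/k$ of a vertex $p'$ of color $v$. This means that $z\in C(p',v)$, although $z$ is free.
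\end{proofclaim}

Let $s$ be the power of two with $2kh\le s<4kh$. By (\ref{eq:h}) and the claim, $1\le s<16k\rho$ and $s\le32k^2\gamma_i$. So the grid $G(p_i,s)$ is visited. The points $z$ and $p_i$ differ by at most $2kh\le s$ in abscissa and by at most $2h\le s/k$ in ordinate. Hence $|z-c|\le r(s)$ for some $c\in G(p_i,s)$.

The point $q=p+(h/v_2)v$ has the same ordinate as $z$. Thus $q=z+\tau e$, where $|\tau|\le kh+kh/3\le s$. The cone $C(p,v)$ contains $B(q,h/k)$, and $h/k-r(s)\ge s/(4k^2)-r(s)\ge s/(8k^2)$. So it contains $B(c+\tau e,s/(8k^2))$, and $(c,s)$ is a candidate.
\end{proof}

The {\em shadow} of a disc $B(w,\rho)$ of color $v$ is the open interval with center $\pi_v(w)$ and length $\rho/(6k)$.

\begin{lemma}\label{lem:fam}
For $1\le t\le N$, the following properties hold at the end of round $t$ of {\tt Search}$(o,R)$.
\begin{enumerate}
\item If the treasure is in $B(o,R)$ and has not been seen, then it is in a disc of $\cF_t$.
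\item Any two discs of $\cF_t$ of the same color $v$ have disjoint shadows, and their centers satisfy $|w-w'|\le3k|\pi_v(w)-\pi_v(w')|$.
\item Let $B(z,\rho)\in\cF_t$, and let $s_1,\dots,s_t$ be the scales of its ancestors in $\cF_1,\dots,\cF_t$, the last one being the disc itself. Then $|z-o|\le4R$ and $16kR>s_1>\dots>s_t\ge\rho$. For each $j\le t$ there is $\tau\in[-s_j,s_j]$ such that the disc $B(z+\tau e_j,\ s_j/(16k^2))$, called a {\em hole}, has no free point.
\item The radii of the discs of $\cF_t$ add up to $O(k^2R)$. A tour from $o$ through their centers, in standard order, has length $O(k^2R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first property we use induction on $t$. By Lemma \ref{lem:zig}, the unseen treasure lies in $B(c,r(s))$ for a candidate $(c,s)$ of round $t$. Since $c$ was visited, $r(s)>1$, so this candidate is not discarded. Let $w$ be the point chosen for it. Some selected pair $(w',s')$, possibly $(w,s)$ itself, has $s'\ge s$ and $|w-w'|\le2kr(s')$. Then $B(c,r(s))\subset B(w',4kr(s'))$.

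For the second property, let $r$ be the larger of the two values $r(s),r(s')$. The selection rule gives $|w-w'|>2kr$. By Proposition \ref{pro:lip},
\[ |w-w'|\le2(k+1)|\pi_v(w)-\pi_v(w')|\le3k|\pi_v(w)-\pi_v(w')|. \]
In particular $|\pi_v(w)-\pi_v(w')|>2r/3$, which is the length of the larger shadow.

For the third property, consider a disc whose parent has radius $\rho'$. Its scale $s$ is less than $16k\rho'$, so its radius is less than $\rho'/(8k)$. Hence radii and scales decrease along a chain of descendants. Its center is within $\rho'+2r(s)\le2\rho'$ of the center of the parent. Summing a geometric series, the centers of all descendants of a disc of radius $\rho'$ are within $4\rho'$ of its center. This gives $|z-o|\le4R$. If the ancestor in $\cF_j$ comes from the candidate $(c,s_j)$, it also gives
\[ |z-c|\le\frac{4s_j}{128k^2}+r(s_j)\le\frac{s_j}{16k^2}. \]
So the disc $B(c+\tau e_j,s_j/(8k^2))$ in the definition of a candidate contains the required hole.

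For the fourth property, fix a color. The shadows are disjoint and lie in an interval of length $9R$, so the radii add up to at most $54kR$. By the second property, the path through the centers has length at most $3k\cdot8R$. There are $k$ colors, and passing from one to the next costs at most $8R$.
\end{proof}

The next lemma is the reason why a number of rounds independent of $R$ suffices.

\begin{lemma}\label{lem:pack}
The radii of the discs of $\cF_N$ add up to at most $R/2$.
\end{lemma}

\begin{proof}
Fix a color $v$ that occurs in $\cF_N$, and let $X$ be the set of centers of the discs of this color. All points of $X$ are free at the end of round $N$. Use orthonormal coordinates with origin $o$ and with ordinate along $v$. Put
\[ L=3k,\qquad\varepsilon=\frac1{64k^2},\qquad\delta=\frac{\varepsilon}{16k}. \]
By Lemma \ref{lem:fam}, $X$ lies on the graph of a piecewise linear $L$-Lipschitz function $f:\R\to\R$, and a hole of scale $s$ has radius $4\varepsilon s$.

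Let $\ell$ be the power of two with $64kR\le\ell<128kR$, and let $I=[-\ell/2,\ell/2)$. It contains $[x-s,x+s]$ whenever $|x|\le4R$ and $s<16kR$. A {\em dyadic interval} is a half-open interval obtained from $I$ by repeated halving. Let $m(J)$ be the average of $f'$ over $J$.

We define {\em tops} recursively. The interval $I$ is a top. If $T$ is a top, then the maximal dyadic intervals $J\subset T$ with $|m(J)-m(T)|>\varepsilon$ are tops, called the children of $T$. For a dyadic interval $J$, let $T(J)$ be the smallest top containing it. By construction,
\begin{equation}\label{eq:top}
|m(J)-m(T(J))|\le\varepsilon.
\end{equation}
The abscissas of the points of $X$ cut $I$ into intervals, called {\em gaps}. Tops and gaps are the {\em marked} intervals.

\begin{claim}\label{cl:marked}
The lengths of the marked intervals add up to at most $2^{16}k^6\ell$.
\end{claim}

\begin{proofclaim}
Let $V(J)=\int_J(f'-m(J))^2$. The children $J$ of a top $T$ are disjoint, so
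\[ V(T)\ge\sum_J\int_J(f'-m(T))^2=\sum_J\Big(V(J)+|J|\,(m(J)-m(T))^2\Big)\ge\sum_J\big(V(J)+\varepsilon^2|J|\big). \]
Iterating, the tops other than $I$ have total length at most $V(I)/\varepsilon^2\le L^2\ell/\varepsilon^2=9\cdot2^{12}k^6\ell$. The interval $I$ and the gaps add $2\ell$.
\end{proofclaim}

Call a scale $s$ {\em bad} for $x$ if some marked interval of length at least $\delta s$ has an endpoint in $[x-s,x+s]$. Split the $N$ rounds into $\nu$ blocks of $M$ consecutive rounds.

\begin{claim}\label{cl:bad}
Let $z=(x,f(x))\in X$, and let $s_1>\dots>s_N$ be the scales of its ancestors. For every block $\{j+1,\dots,j+M\}$, some scale in $[s_{j+M},s_{j+1}]$ is bad for $x$.
\end{claim}

\begin{proofclaim}
Suppose not. For a scale $s$ in this range, let $J_s$ be the dyadic interval of length $s$ containing $x$. It is not a top, as $s$ would then be bad. Hence $T(J_s)$ is the same top $T$ for the whole range. Put $m=m(T)$.

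The block contains a round $t$ such that the line directed by $e_t$ makes an angle at most $\pi/(2M)<\varepsilon$ with the lines of slope $m$. Put $s=s_t$, and let $q$ be the center of the hole of $z$ for round $t$. Rotating $q$ about $z$, we obtain a point
\[ q'=\big(x',\ f(x)+m(x'-x)\big)\qquad\mbox{with}\qquad|x'-x|\le s,\quad|q-q'|\le\varepsilon s. \]

Let $J$ be a dyadic interval of length $\delta s$ that meets $[x-s,x+s]$. A top containing $J$ or $J_s$ has length at least $\delta s$ and meets $[x-s,x+s]$. It has no endpoint there, so it contains $[x-s,x+s]$, and therefore contains both $J$ and $J_s$. Thus $T(J)=T$, and $|m(J)-m|\le\varepsilon$ by (\ref{eq:top}). The interval between $x$ and $x'$ consists of such intervals $J$ and of at most two pieces of length at most $\delta s$. On these pieces $|f'-m|\le2L$. Consequently
\[ |f(x')-f(x)-m(x'-x)|\le\varepsilon s+4L\delta s. \]

Some point $z''\in X$ has abscissa within $\delta s$ of $x'$. Otherwise $x'$ would lie in a gap of length more than $\delta s$ with an endpoint between $x$ and $x'$, and $s$ would be bad. The point $z''$ is within $2L\delta s$ of $(x',f(x'))$. Altogether,
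\[ |z''-q|\le2\varepsilon s+6L\delta s\le4\varepsilon s. \]
So the free point $z''$ lies in the hole, which is a contradiction.
\end{proofclaim}

Let $Z_s$ be the set of reals within distance $2s$ of an endpoint of a marked interval of length at least $\delta s$. A marked interval $J$ contributes measure at most $8s$ to $Z_s$, and only when $s\le|J|/\delta$. Summing over all scales and using Claim \ref{cl:marked},
\[ \sum_s|Z_s|\le\frac{16}{\delta}\cdot2^{16}k^6\ell\le2^{37}k^{10}R. \]
Now let $B(z,\rho)\in\cF_N$ have color $v$. Different blocks give disjoint ranges of scales. By Claim \ref{cl:bad}, at least $\nu$ scales $s\ge\rho$ are bad for the abscissa of $z$. For each of them, the shadow of the disc is contained in $Z_s$. The shadows are disjoint, so the radii of the discs of color $v$ satisfy $\nu\sum\rho/(6k)\le2^{37}k^{10}R$. Summing over the $k$ colors, the total radius is at most $6\cdot2^{37}k^{12}R/\nu\le R/2$.
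\end{proof}

\begin{theorem}\label{th:main}
Suppose that all hints have size at most $\beta=2\pi-\alpha$, with $\alpha>0$. Algorithm {\tt Hunt} with procedure {\tt Search}$(O,R)$ finds a treasure located at distance at most $D$ at cost $O(D/\alpha^{22})$, without knowing $D$ or $\beta$. In particular, the optimal cost is $\Theta(D)$ for every fixed $\beta<2\pi$.
\end{theorem}

\begin{proof}
Consider {\tt Search}$(o,R)$ with $k$-fine hints. By Lemma \ref{lem:zig} and the fourth property of Lemma \ref{lem:fam}, each round costs $O(k^8R)$. There are $N=O(k^{14})$ rounds. So all moves outside the recursive calls cost at most $Ak^{22}R$, for an absolute constant $A$.

By Lemma \ref{lem:pack}, the radii in the recursive calls add up to at most $R/2$, and each exceeds 1. Hence the recursion ends. By induction on $\lceil\log R\rceil$, the total cost is at most
\[ Ak^{22}R+2Ak^{22}\cdot R/2=2Ak^{22}R. \]
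This holds for any sequence of colors. The same induction, with the first property of Lemma \ref{lem:fam}, shows that a treasure in $B(o,R)$ is seen. Proposition \ref{pro:hunt} concludes the proof.
\end{proof}

\section{Angles close to $2\pi$}

In this section we show that, up to a factor $\alpha^{-o(1)}\log D$, the cost grows like $D/\alpha^2$.

\subsection{Upper bound}

We refine tiles as in \cite{BDPP}, but a tile is now discarded as soon as the recorded cones cover it, wherever they were obtained.

Procedure {\tt Tiles}$(k,R)$ uses a fixed axis. It starts with one tile, the square of side $2R$ centered at $O$, and colors its center. While the current tiles have side $s>1$, it does the following. It discards the tiles with no free point, and chooses a free point in each of the others. It then tours the chosen points, in the order given in the proof below. From each of them it makes a detour to color the centers of the four quarters of the tile. These quarters are the new tiles.

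\begin{theorem}\label{th:quad}
Algorithm {\tt Hunt} with procedure {\tt Tiles} finds the treasure at cost $O(\alpha^{-2}D\log(2D))$.
\end{theorem}

\begin{proof}
A tile containing the treasure is never discarded, and a tile of side 1 is seen from its center. So the procedure is correct. There are $O(\log R)$ levels. By Proposition \ref{pro:hunt}, it suffices to show that each level costs $O(k^2R)$.

Fix a level with side $s$ and a color $v$, and consider the points chosen in the tiles whose center has color $v$. Cut the plane into strips of width $s$ parallel to $v$. Only $O(R/s)$ strips meet the initial square. By Proposition \ref{pro:lip} with $r=s$, two of these points that are $j$ strips apart are at distance $O(k(j+1)s)$.

In particular, the points of one strip lie in a rectangle of dimensions $s\times O(ks)$. This rectangle meets $O(k)$ tiles, so it contains $O(k)$ chosen points. Visiting them in their order along $v$, with the detours, costs $O(ks)$. Moving to the next nonempty strip, $j$ strips further, costs $O(kjs)$. So one color costs $O(kR)$, and the level costs $O(k^2R)$.
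\end{proof}

\subsection{Lower bound}

We construct a finite set that needs a long tour, although every point of the plane is the vertex of an angle of size $\alpha$ that misses it. The set is built in $W$ steps. Each step places $2^d$ sheared copies of the previous set at abscissas with digits 0 and 1. The shear of a copy encodes a linear form that is maximal at the corresponding vertex of the cube $\{0,1\}^d$. This lets the angles leaving one copy slip through all the other copies.

Fix an integer $W\ge2$ and set
\[ d=W^2,\qquad Q=20d\,2^W,\qquad\eta=2Q^{-2},\qquad\lambda=Q^{-d-1},\qquad H=Q^d. \]
Let $\|y\|$ be the distance from the real $y$ to the nearest integer. For $u\in\Z^d$, let $m(u)=\sum_{i=1}^du_iQ^{i-1}$. A {\em $u$-wedge} with vertex $z$ is any of the four open angles
\[ \{z+(h,\mu h):h\in I,\ \mu\in J\}, \]
where $I$ is $(0,\infty)$ or $(-\infty,0)$, and $J$ is $(m(u),m(u)+\eta)$ or $(m(u)-\eta,m(u))$.

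For $a\in\{0,1\}^d$, let $\sigma(a)=(2a_i-1)_{i\le d}$, and define the affine maps
\[ A_{j,a}(x,y)=\Big(\sum_{i=1}^da_iQ^{-i}+\lambda x,\ \ \lambda y+\lambda\,m(2^j\sigma(a))\,x\Big). \]
The map $A_{j,a}$ sends $u$-wedges to $(u+2^j\sigma(a))$-wedges. Define subsets $E_0,\dots,E_W$ of the strip $[0,1]\times\R$ by
\[ E_0=\Big([0,1]\cap\frac{2\eta}{H}\Z\Big)\times2\eta\Z,\qquad
E_{j+1}=\Big\{(x,y)\in\bigcup_aA_{j,a}(E_j):\|y\|\le\eta\Big\}. \]
If $(x',y')\in A_{j,a}(E_j)$, then the expansion of $x'$ in base $Q$ gives
\begin{equation}\label{eq:digit}
\|Q^{i-1}x'-a_i/Q\|\le Q^{-2}+Q^{-3}+\dots\le\eta\qquad\mbox{for }1\le i\le d.
\end{equation}

\begin{lemma}\label{lem:wedge}
For every $0\le j\le W$ and every $z\in\R^2$, some $u$-wedge with vertex $z$ and with $\max_i|u_i|<2^j$ is disjoint from $E_j$.
\end{lemma}

\begin{proof}
Let $z=(x,y)$. If $x\notin[0,1]$, take a $0$-wedge that points away from the strip. Assume now that $x\in[0,1]$.

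For $j=0$, the set $E_0$ lies on horizontal lines at spacing $2\eta$. Take two consecutive lines with $z$ between them, and a $0$-wedge that points to the right and opens towards the farther one. Inside the strip, this wedge stays strictly between the two lines.

Assume that the lemma holds for some $j<W$. If a point $(x',y')\in E_{j+1}$ lies in a $u$-wedge with vertex $z$, then $|y'-y-m(u)(x'-x)|<\eta$, and hence
\begin{equation}\label{eq:hit}
\|y+m(u)(x'-x)\|<2\eta.
\end{equation}
We consider three cases.

{\em Case 1: $\|y\|\ge2\eta$.} Then (\ref{eq:hit}) fails for $u=0$.

{\em Case 2: $\|y\|<2\eta$, and for some $i$ both $\|Q^{i-1}x\|$ and $\|Q^{i-1}x-1/Q\|$ are at least $5\eta$.} Let $u$ be the $i$-th unit vector. By (\ref{eq:digit}), the left side of (\ref{eq:hit}) is at least $5\eta-\eta-2\eta=2\eta$ for every point of $E_{j+1}$.

{\em Case 3: $\|y\|<2\eta$, and some $a\in\{0,1\}^d$ satisfies $\|Q^{i-1}x-a_i/Q\|<5\eta$ for all $i$.} Apply the inductive hypothesis at $A_{j,a}^{-1}(z)$ and map the wedge by $A_{j,a}$. We get a $u$-wedge with vertex $z$ that misses $A_{j,a}(E_j)$, where $u=u'+2^j\sigma(a)$ and $|u'_i|<2^j$ for all $i$. Thus $|u_i|<2^{j+1}\le2^W$, and $u_i$ is positive if $a_i=1$ and negative if $a_i=0$.

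Let $(x',y')\in A_{j,a'}(E_j)$ with $a'\ne a$. Then $P=\sum_iu_i(a_i-a'_i)$ is an integer with $1\le P\le d2^W=Q/20$. By (\ref{eq:digit}), $m(u)(x'-x)$ is congruent to $-P/Q$ modulo 1, up to an error of at most $6\eta d2^W=0.6/Q$. The left side of (\ref{eq:hit}) is therefore at least $0.4/Q-2\eta\ge2\eta$. So the wedge misses $E_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:set}
Let $\alpha_W=Q^{-d-2}$ and $\Delta=2\eta\lambda^W/H$. There is a finite set $E\subset[0,1]^2$ with the following properties.
\begin{enumerate}
\item Every point of the plane is the vertex of an open angle of size at least $\alpha_W$ that misses $E$.
\item The points of $E$ are pairwise at distance at least $\Delta$, and $|E|\Delta\ge2^{dW}Q^{d-2W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the image of $E_W\cap([0,1]\times[0,H))$ under the map $(x,y)\mapsto(x,y/H)$. The wedges of Lemma \ref{lem:wedge} have $|m(u)|+\eta\le H$. Their images have slopes that fill a subinterval of $[-1,1]$ of length $\eta/H$. So these images have size at least $\eta/(2H)=\alpha_W$.

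Call a {\em column} of $E_j$ its nonempty intersection with a vertical line. We check three facts by induction on $j$:
\begin{itemize}
\item there are at least $2^{dj}H/(2\eta)$ columns, pairwise at distance at least $2\eta\lambda^j/H$;
\item the points of a column are pairwise at distance at least $2\eta\lambda^j$;
\item a column has at least $(\eta/\lambda)^j/(2\eta)$ points with ordinate in any given interval $[y,y+1)$.
\end{itemize}
They hold for $j=0$, since $1/(2\eta)$ is an integer. The map $A_{j,a}$ sends columns to columns. It multiplies by $\lambda$ the distances between columns and within a column. The $2^d$ copies lie in vertical strips that are at least $\lambda$ apart. Finally, $[y,y+1)$ contains $\eta/\lambda$ disjoint half-open intervals of length $\lambda$ on which $\|\cdot\|\le\eta$. This gives the three facts for $j+1$.

For $j=W$, they show that the points of $E$ are at least $\Delta$ apart, and that
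\[ |E|\Delta\ge\frac{2^{dW}H}{2\eta}\cdot\frac{H(\eta/\lambda)^W}{2\eta}\cdot\frac{2\eta\lambda^W}{H}=\frac{2^{dW}H\eta^W}{2\eta}\ge2^{dW}Q^{d-2W}.\qedhere \]
\end{proof}

\begin{theorem}\label{th:lower}
There is a constant $c$ such that, for all sufficiently small $\alpha$ and all $D\ge2^{c\log^{4/3}(1/\alpha)}$, every algorithm for hints of size at most $2\pi-\alpha$ has cost at least $\alpha^{-2+o(1)}D$. The term $o(1)$ depends only on $\alpha$ and tends to 0 with it. The bound holds even if the agent knows $\alpha$ and $D$.
\end{theorem}

\begin{proof}
Let $W$ be the largest integer with $\alpha_W\ge\alpha$. Since $W\le\log Q\le W+O(\log W)$, both $\log(1/\alpha_W)$ and $\log(1/\alpha_{W+1})$ are $W^3+O(W^2\log W)$. So is $\log(1/\alpha)$. By Lemma \ref{lem:set},
\[ \log(|E|\Delta)\ge W^3+(W^2-2W)W=(2-o(1))\log(1/\alpha). \]
Moreover $\log(8/\Delta)=O(W^4)$, so a suitable $c$ ensures that $D\ge8/\Delta$.

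Scale $E$ by the factor $D/2$. It now lies in $B(O,D)$, and its points are at least $D\Delta/2\ge4$ apart. At each point of the plane, fix as the hint the complement of an angle given by Lemma \ref{lem:set}. These hints are valid wherever the treasure is placed in $E$. So the agent follows the same trajectory in all these cases, until it sees the treasure. Place the treasure at the last point of $E$ that this trajectory approaches within distance 1, or at a point that it never approaches. The cost is at least
\[ (|E|-1)(D\Delta/2-2)\ge|E|\Delta D/8\ge\alpha^{-2+o(1)}D.\qedhere \]
\end{proof}

\section{Conclusion}

Angular hints reduce the cost of treasure hunt to $\Theta(D)$ whenever their size is bounded away from $2\pi$. By the quadratic lower bound of \cite{BDPP}, this condition cannot be dropped. Since the cost is linear, rescaling shows that the bound of Theorem \ref{th:main} holds for any positive radius of vision, with the same constant.

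Theorems \ref{th:quad} and \ref{th:lower} show that the optimal cost is $\alpha^{-2+o(1)}D$ when $D\ge2^{c\log^{4/3}(1/\alpha)}$ and $\log D\le\alpha^{-o(1)}$. For fixed $\alpha$ and $D\to\infty$, we have only placed the optimal ratio of cost to distance between $\alpha^{-2+o(1)}$ and $O(\alpha^{-22})$. We did not optimize the exponent 22. Is there an algorithm of cost $\alpha^{-2-o(1)}D$ for all $D$?

\end{document}
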